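\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm-nonum}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Vanishing integrals of Macdonald polynomials from the Littlewood product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rains and Vazirani used the affine Hecke algebra to prove a Macdonald
polynomial analogue of the rule for averaging a Schur function over the
symplectic group. We give a short proof of their theorem from the Pieri and
branching rules, orthogonality on the torus, and Schur's Pfaffian. The
integral of $P_\lambda$ is shown to be a limit of scalar products with one
fixed infinite product, and each of these scalar products is zero when
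$\lambda$ has a column of odd length. The method also gives the nonzero
values and the orthogonal group analogues.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The average of a Schur function over a closed subgroup of $U(N)$ counts the
invariants of that subgroup in an irreducible representation. For the
orthogonal and symplectic groups the count is classical.

\begin{thm-nonum}[{\cite[Ch.~VII]{Mac}}]
Let $\lambda$ be a partition of length at most $N$. The Haar average of
$s_\lambda$ over $O(N)$ is $1$ if all rows of $\lambda$ have even length
$(\lambda=2\mu)$, and is $0$ otherwise. For even $N$, its average over
$Sp(N)$ is $1$ if all columns of $\lambda$ have even length
$(\lambda=\mu^2)$, and is $0$ otherwise.
\end{thm-nonum}

Rains \cite{bcpoly} conjectured that the vanishing persists when $s_\lambda$
is replaced by a Macdonald polynomial and the eigenvalue density is suitably
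deformed. The symplectic case is the main theorem of Rains and Vazirani.

\begin{thm-nonum}[{\cite[Theorem 3.1]{RV}}]
Let $q,t$ be complex with $|q|,|t|<1$, let $n\ge0$, and let $\lambda$ be a
partition of length at most $2n$ which is not of the form $\mu^2$. Then
\[
\int P_\lambda(z_1^{\pm1},\dots,z_n^{\pm1};q,t)
\prod_{1\le i\le n}\frac{(z_i^{\pm2};q)}{(tz_i^{\pm2};q)}
\prod_{1\le i<j\le n}
\frac{(z_i^{\pm1}z_j^{\pm1};q)}{(tz_i^{\pm1}z_j^{\pm1};q)}\,dT=0.
\]
\end{thm-nonum}

Their proof extends the integral to nonsymmetric polynomials and finds
elements of the affine Hecke algebra which annihilate it. It then uses the
decomposition of the polynomial representation for generic parameters, and
bounds the dimension of a space of functionals by specializing to $t=1$.

The proof given here uses only symmetric polynomials of type $A$, and works
at the given values of $q$ and $t$. It consists of two observations about the
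Littlewood product
\[
\Phi(x)=\prod_{i<j}\frac{(tx_ix_j;q)}{(x_ix_j;q)}.
\]
First, only polynomials $P_{\mu^2}$ occur in the expansion of $\Phi$. This is
due to Macdonald, and we include a proof of a few lines. Second, the integral
in the theorem is a nonzero constant times
\[
\lim_{m\to\infty}\langle P_{\lambda+m^{2n}},\Phi\rangle,
\]
where the brackets denote the torus scalar product in $2n$ variables. The
reason is that the high coefficients of $\Phi$ are governed by its poles at
$x_ix_j=1$, and these pair off the variables as $z_1^{\pm1},\dots,z_n^{\pm1}$.
If $\lambda$ has an odd column, every term of the sequence is zero.

The link with Littlewood identities is well known in the opposite direction.
A procedure of Rains \cite{bcpoly} recovers such identities from vanishing
integrals as $n\to\infty$ (see also \cite{V1}), and Rains and Warnaar
\cite{RW} use the integrals to prove bounded Littlewood identities. What we
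add is that the unbounded identity already determines the integral for each
finite $n$. The device of pairing Macdonald polynomials with $\Phi$ on
contours moved off the unit torus appears in work of Barraquand, Borodin and
Corwin \cite[\S2]{BBC}. As for other proofs, Venkateswaran treated the case
$q=0$, both from the explicit formula for Hall--Littlewood polynomials
\cite{V1}, where Pfaffians of another kind occur, and $p$-adically \cite{V2}.
Rains \cite{ell,kernel} proved elliptic analogues of the results of \cite{RV}
by means of interpolation functions and the interpolation kernel.

Section \ref{sec-conv} lists the facts we assume. Section \ref{sec-sp} proves
the theorem and then finds the nonzero values. Section \ref{sec-o}, which is
not needed for the theorem, applies the same method to the orthogonal
integrals; in \cite{RV} these are deduced through a duality of lifted
Koornwinder polynomials. We do not treat the further quadratic
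transformations of \cite[\S4]{RV}.

\section{Conventions and Notation}\label{sec-conv}

Throughout, $q$ and $t$ are complex numbers with $|q|,|t|<1$. For a partition
$\mu$ we put $\mu^2=(\mu_1,\mu_1,\mu_2,\mu_2,\dots)$ and
$2\mu=(2\mu_1,2\mu_2,\dots)$. If $\ell(\lambda)\le N$, then $\lambda+m^N$
denotes $(\lambda_1+m,\dots,\lambda_N+m)$. A column is called odd or even
according to its length; empty columns are even. We write $\kappa\succ\eta$
if $\kappa$ is obtained from $\eta$ by adding at most one cell to each column.

Let $(a;q)=\prod_{k\ge0}(1-aq^k)$, and set
\[
F(u)=\frac{(tu;q)}{(u;q)},\qquad
F_0(u)=(1-u)F(u)=\frac{(tu;q)}{(qu;q)}.
\]
The function $F_0$ is holomorphic and nowhere zero on a disc $|u|<R$ with
$R>1$. In a function of one variable, signs $\pm$ indicate a product over all
choices of sign. For a symmetric function $f$, we abbreviate
$f(z_1,z_1^{-1},\dots,z_n,z_n^{-1})$ to $f(z^{\pm1})$. The three products we
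need are
\begin{gather*}
\Phi(x)=\prod_{i<j}F(x_ix_j),\qquad
\Delta_S(x)=\prod_{i\ne j}\frac1{F(x_i/x_j)},\\
\Delta_K(z)=\prod_{k}\frac1{F(z_k^{\pm2})}
\prod_{k<l}\frac1{F(z_k^{\pm1}z_l^{\pm1})}.
\end{gather*}
We write $dT$ for the invariant probability measure on a torus, which is the
unit torus unless another is indicated.

The Macdonald polynomials $P_\lambda=P_\lambda(x;q,t)$ are homogeneous and
unitriangular in the monomial symmetric functions. We denote by
$[P_\lambda]g$ the coefficient of $P_\lambda$ in a symmetric series $g$. In
infinitely many variables they satisfy the Pieri and branching rules
\cite[VI.6, VI.7]{Mac}
\begin{align}
P_\nu(x)\prod_iF(ux_i)
&=\sum_{\eta\succ\nu}\varphi_{\eta/\nu}\,u^{|\eta|-|\nu|}P_\eta(x),
\label{eq-pieri}\\
P_\kappa(u,x)
&=\sum_{\eta\prec\kappa}\psi_{\kappa/\eta}\,u^{|\kappa|-|\eta|}P_\eta(x).
\label{eq-branch}
\end{align}
Of the coefficients we need only know that they are products of factors
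$(1-q^at^b)^{\pm1}$ with $a,b\ge0$ and $a+b>0$, and so are finite and nonzero.
In particular, iterating \eqref{eq-branch} shows that $P_\lambda$ is
holomorphic in $q,t$ throughout our range.

In $N$ variables, $P_\lambda=0$ if $\ell(\lambda)>N$, and otherwise
\cite[VI.4]{Mac}
\begin{equation}\label{eq-shift}
P_{\lambda+m^N}=(x_1\cdots x_N)^mP_\lambda.
\end{equation}
For a symmetric polynomial $f$ and a symmetric function $g$ holomorphic on the
open unit polydisc, define
\[
\langle f,g\rangle=\frac1{N!}\int_{|x_1|=\dots=|x_N|=\rho}
f(x^{-1})\,g(x)\,\Delta_S(x)\,dT,\qquad 0<\rho<1.
\]
As $\Delta_S$ is homogeneous of degree $0$, only homogeneous components of
equal degree pair nontrivially. Thus the value is independent of $\rho$, and
for polynomials we may take $\rho=1$. This is Macdonald's torus scalar
product, for which the $P_\lambda$ are orthogonal \cite[VI, (9.5)]{Mac}.
Hence
\begin{equation}\label{eq-orth}
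\langle P_\lambda,g\rangle=\langle P_\lambda,P_\lambda\rangle\,[P_\lambda]g
\qquad(\ell(\lambda)\le N).
\end{equation}
(The identities we quote from \cite[VI.9]{Mac} are holomorphic in $q,t$, so
they extend from $0<q<1$, $t=q,q^2,\dots$ to all $|q|,|t|<1$.)

Finally we use Schur's Pfaffian \cite{Schur}, in the form (see also
\cite[\S2]{Stem})
\begin{equation}\label{eq-pf}
\prod_{1\le i<j\le2n}\frac{x_i-x_j}{1-x_ix_j}
=\frac1{2^nn!}\sum_{\sigma\in S_{2n}}\sgn(\sigma)\prod_{k=1}^n
\frac{x_{\sigma(2k-1)}-x_{\sigma(2k)}}{1-x_{\sigma(2k-1)}x_{\sigma(2k)}}.
\end{equation}
The more familiar form has entries $(y_i-y_j)/(y_i+y_j)$, and the
substitution $y_i=(1+x_i)/(1-x_i)$ turns it into this one.

\section{The $U(2n)/Sp(2n)$ vanishing integral}\label{sec-sp}

\begin{thm}\label{thm-sp}
If $\ell(\lambda)\le2n$ and $\lambda$ is not of the form $\mu^2$, then
\[
\int P_\lambda(z^{\pm1})\,\Delta_K(z)\,dT=0.
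\]
\end{thm}

We prove the two observations of the introduction in turn. The first is the
qualitative part of Macdonald's Littlewood identity \cite[VI.7, Ex.~4]{Mac},
and the idea of adjoining one variable is taken from there.

\begin{lem}\label{lem-support}
If $\lambda$ has an odd column, then $[P_\lambda]\Phi=0$.
\end{lem}

\begin{proof}
It suffices to work in infinitely many variables. Put
$c_\lambda=[P_\lambda]\Phi$, and compare the coefficients of $u^rP_\eta(x)$
in $\Phi(u,x)=\Phi(x)\prod_iF(ux_i)$. By \eqref{eq-pieri} and
\eqref{eq-branch},
\begin{equation}\label{eq-rec}
\sum_{\substack{\kappa\succ\eta\\|\kappa|=|\eta|+r}}\psi_{\kappa/\eta}\,c_\kappa
=\sum_{\substack{\nu\prec\eta\\|\nu|=|\eta|-r}}\varphi_{\eta/\nu}\,c_\nu .
\end{equation}
Suppose the lemma fails. Among the counterexamples of least size choose
$\lambda$ with $\lambda_1$ greatest, and take $r=\lambda_1$ and
$\eta=(\lambda_2,\lambda_3,\dots)$.

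The odd columns of $\eta$ come from the nonempty even columns of $\lambda$,
so there are fewer than $r$ of them. Each $\kappa$ or $\nu$ in \eqref{eq-rec}
differs from $\eta$ by one cell in each of $r$ columns, and therefore has an
odd column. Since $|\nu|<|\lambda|$, the right side is zero. On the left,
$|\kappa|=|\lambda|$. Either the $r$ columns are the first $r$, and
$\kappa=\lambda$; or $\kappa_1>\lambda_1$, and $c_\kappa=0$. Thus
$\psi_{\lambda/\eta}c_\lambda=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem-limit}
For every symmetric polynomial $f$ in $2n$ variables,
\[
\lim_{m\to\infty}\bigl\langle(x_1\cdots x_{2n})^mf,\Phi\bigr\rangle
=\frac{F_0(1)^n}{2^nn!}\int f(z^{\pm1})\,\Delta_K(z)\,dT.
\]
\end{lem}

\begin{proof}
Write
\[
\Phi\,\Delta_S=A(x)\prod_{i<j}\frac{x_i-x_j}{1-x_ix_j},
\qquad
A(x)=\Delta_S(x)\prod_{i<j}\frac{F_0(x_ix_j)}{x_i-x_j}.
\]
The function $A$ is antisymmetric. It is holomorphic near the unit torus,
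because the numerator of $\Delta_S=\prod_{i\ne j}(1-x_i/x_j)/F_0(x_i/x_j)$
cancels the factors $x_i-x_j$. Insert \eqref{eq-pf}. By antisymmetry all
$(2n)!$ terms have the same integral, so
\begin{equation}\label{eq-oneterm}
2^nn!\,\bigl\langle(x_1\cdots x_{2n})^mf,\Phi\bigr\rangle
=\int_{|x_i|=\rho}f(x^{-1})B(x)\prod_{k=1}^n\frac{w_k^{-m}}{1-w_k}\,dT,
\end{equation}
where $w_k=x_{2k-1}x_{2k}$ and $B(x)=A(x)\prod_k(x_{2k-1}-x_{2k})$.

The right side is a constant term, which we compute in the coordinates
$x_{2k-1}=z_k$, $x_{2k}=w_k/z_k$. The Laurent series of $f(x^{-1})B(x)$
converges absolutely on the unit torus, and also on $|x_i|=\rho$ if we take
$\rho$ close to $1$. Let $\sum_{a\in\Z^n}h_aw^a$ be the sum of its terms that
do not involve $z$. On expanding each $1/(1-w_k)$ as a geometric series,
\eqref{eq-oneterm} becomes $\sum_{a_1,\dots,a_n\le m}h_a$. As $m\to\infty$
this tends to
\[
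\sum_{a\in\Z^n}h_a
=\int f(z^{\pm1})\,B(z_1,z_1^{-1},\dots,z_n,z_n^{-1})\,dT.
\]

It remains to evaluate $B$ here, and by continuity we may assume $z$ generic.
The factors involving only the $k$th pair of variables give
$F_0(1)/F(z_k^{\pm2})$. For the pairs $k<l$, the four differences $x_i-x_j$
have product $(1-z_k^{\pm1}z_l^{\pm1})$, so the factors joining these two
pairs give
\[
\frac1{F(z_k^{\pm1}z_l^{\pm1})^2}\cdot
\frac{F_0(z_k^{\pm1}z_l^{\pm1})}{(1-z_k^{\pm1}z_l^{\pm1})}
=\frac1{F(z_k^{\pm1}z_l^{\pm1})}.
\]
Hence $B(z_1,z_1^{-1},\dots,z_n,z_n^{-1})=F_0(1)^n\Delta_K(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sp}]
Since $\lambda$ has an odd column, so does $\lambda+m^{2n}$ for every
$m\ge0$. By \eqref{eq-shift}, \eqref{eq-orth} and Lemma \ref{lem-support},
\[
\bigl\langle(x_1\cdots x_{2n})^mP_\lambda,\Phi\bigr\rangle
=\langle P_{\lambda+m^{2n}},\Phi\rangle=0.
\]
Let $m\to\infty$ and apply Lemma \ref{lem-limit}, recalling that
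$F_0(1)\ne0$.
\end{proof}

\begin{rem}
The classical theorem was not used; its symplectic half is the case $t=q$.
Nor did we use the value of any norm, Pieri coefficient or nonzero
coefficient of $\Phi$.
\end{rem}

If we do use such values, Lemma \ref{lem-limit} evaluates the integral for
$\lambda=\mu^2$ as well. Following \cite{bcpoly}, put
\[
C^0_\mu(x;q,t)=\prod_{(i,j)\in\mu}(1-q^{j-1}t^{1-i}x),\qquad
C^-_\mu(x;q,t)=\prod_{(i,j)\in\mu}(1-q^{\mu_i-j}t^{\mu'_j-i}x).
\]
In the evaluations below the negative powers of $t$ cancel, so $t=0$ is
allowed. We quote two formulas of Macdonald,
\cite[VI.7, Ex.~4 and VI.9, Ex.~1]{Mac}:
\begin{align}
[P_{\mu^2}]\Phi&=\frac{C^-_\mu(t;q,t^2)}{C^-_\mu(q;q,t^2)},
\label{eq-coeff}\\
\langle P_\lambda,P_\lambda\rangle
&=\langle1,1\rangle\,
\frac{C^0_\lambda(t^N;q,t)\,C^-_\lambda(q;q,t)}
{C^0_\lambda(qt^{N-1};q,t)\,C^-_\lambda(t;q,t)},
\label{eq-norm}
\end{align}
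where $\langle1,1\rangle=F_0(1)^N\prod_{i=1}^N(qt^{i-1};q)/(t^i;q)\ne0$.
Note also that, for $\ell(\mu)\le N$,
\begin{equation}\label{eq-column}
\frac{C^0_\mu(xt^{N-1};q,t)}{C^-_\mu(x;q,t)}
\quad\text{is unchanged by }\mu\mapsto\mu+1^N,
\end{equation}
since numerator and denominator both gain the factor
$\prod_{i=1}^N(1-q^{\mu_i}t^{N-i}x)$.

\begin{cor}[{\cite[Corollary 3.2]{RV}}]\label{cor-values}
The integral $Z=\int\Delta_K\,dT$ is nonzero, and for $\ell(\mu)\le n$,
\[
\frac1Z\int P_{\mu^2}(z^{\pm1})\,\Delta_K(z)\,dT
=\frac{C^0_\mu(t^{2n};q,t^2)\,C^-_\mu(qt;q,t^2)}
{C^0_\mu(qt^{2n-1};q,t^2)\,C^-_\mu(t^2;q,t^2)}.
\]
\end{cor}

\begin{proof}
Call the right side $v_\mu$. Separating the odd-numbered and even-numbered
rows of $\mu^2$ gives
\begin{align*}
C^0_{\mu^2}(x;q,t)&=C^0_\mu(x;q,t^2)\,C^0_\mu(x/t;q,t^2),\\
C^-_{\mu^2}(x;q,t)&=C^-_\mu(x;q,t^2)\,C^-_\mu(xt;q,t^2).
\end{align*}
So by \eqref{eq-orth}, \eqref{eq-coeff} and \eqref{eq-norm},
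\[
\langle P_{\mu^2},\Phi\rangle=\langle1,1\rangle\,v_\mu\,
\frac{C^0_\mu(t^{2n-1};q,t^2)}{C^0_\mu(qt^{2n-2};q,t^2)}.
\]
Replace $\mu$ by $\mu+m^n$. By \eqref{eq-column}, with $(n,t^2)$ in place of
$(N,t)$, this leaves $v_\mu$ unchanged. As $m\to\infty$ the last fraction
tends to $\prod_{i=1}^n(t^{2i-1};q)/(qt^{2i-2};q)$. Lemma \ref{lem-limit} now
shows that $\int P_{\mu^2}(z^{\pm1})\Delta_K\,dT$ is $v_\mu$ times a nonzero
constant independent of $\mu$. Taking $\mu=0$ identifies the constant as $Z$.
\end{proof}

\section{The $U(N)/O(N)$ vanishing integrals}\label{sec-o}

The eigenvalue density of $O(N)$ depends on the component and on the parity
of $N$. We can treat the four cases together by integrating over the group
itself, and letting the classical theorem take the place of the Pfaffian. For
$g\in O(N)$ with eigenvalues $x_1,\dots,x_N$, put
\[
\omega(g)=\prod_i\frac{(qx_i^2;q^2)}{(tx_i^2;q^2)}
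\prod_{i<j}\frac{(qx_ix_j;q)}{(tx_ix_j;q)}.
\]

\begin{thm}\label{thm-o}
The integral $Z'=\int_{O(N)}\omega(g)\,dg$ is nonzero. For
$\ell(\lambda)\le N$,
\[
\frac1{Z'}\int_{O(N)}P_\lambda(g)\,\omega(g)\,dg=
\begin{cases}
\dfrac{C^0_\mu(t^N;q^2,t)\,C^-_\mu(q;q^2,t)}
{C^0_\mu(qt^{N-1};q^2,t)\,C^-_\mu(t;q^2,t)}&\text{if }\lambda=2\mu,\\[2ex]
0&\text{if $\lambda$ has an odd part.}
\end{cases}
\]
\end{thm}

\begin{proof}
We use Macdonald's Littlewood identity for even rows
\cite[VI.7, Ex.~4]{Mac},
\begin{equation}\label{eq-rows}
\Psi(x):=\Phi(x)\prod_i\frac{(qtx_i^2;q^2)}{(x_i^2;q^2)}
=\sum_\mu\frac{C^-_\mu(qt;q^2,t)}{C^-_\mu(q^2;q^2,t)}\,P_{2\mu}(x).
\end{equation}
At $t=q$ it reads $\prod_{i\le j}(1-x_ix_j)^{-1}=\sum_\mu s_{2\mu}(x)$.
Consequently
\[
\Psi\,\Delta_S=W(x)\prod_{i\ne j}(1-x_i/x_j)\sum_\mu s_{2\mu}(x),
\]
where
\[
W(x)=\prod_i\frac{(qtx_i^2;q^2)}{(q^2x_i^2;q^2)}\cdot
\frac{\prod_{i<j}F_0(x_ix_j)}{\prod_{i\ne j}F_0(x_i/x_j)}
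\]
is symmetric and holomorphic near the unit torus.

Expand $P_\lambda(x^{-1})W(x)=\sum_\nu a_\nu s_\nu(x^{-1})$ in irreducible
characters of $U(N)$, indexed by nonincreasing $\nu\in\Z^N$. The $a_\nu$ are
Laurent coefficients of the left side multiplied by the Weyl denominator, so
they decay exponentially, whereas the degrees of the characters grow
polynomially. The expansion thus converges absolutely and uniformly on
$|x_i|=\rho$ for $\rho$ equal or close to $1$. Orthogonality of characters
gives
\[
\langle P_{\lambda+(2m)^N},\Psi\rangle
=\sum_{\nu\in(2\Z)^N,\ \nu_N\ge-2m}a_\nu .
\]
By the classical theorem, and because $\det^2=1$ on $O(N)$, the average of
$s_\nu$ over $O(N)$ is $1$ for $\nu\in(2\Z)^N$ and $0$ for all other $\nu$.
As $m\to\infty$ the sum therefore tends to
$\int_{O(N)}P_\lambda(g^{-1})W(g)\,dg$.

The spectrum of $g\in O(N)$ is invariant under inversion. Hence
$P_\lambda(g^{-1})=P_\lambda(g)$, and
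\[
F_0(1)^N\prod_{i\ne j}F_0(x_i/x_j)
=\prod_iF_0(x_i^2)\prod_{i<j}F_0(x_ix_j)^2,
\]
from which $W(g)=F_0(1)^N\omega(g)$. We have shown that
\begin{equation}\label{eq-limit-o}
\lim_{m\to\infty}\langle P_{\lambda+(2m)^N},\Psi\rangle
=F_0(1)^N\int_{O(N)}P_\lambda(g)\,\omega(g)\,dg.
\end{equation}

If $\lambda$ has an odd part, every term on the left is zero by
\eqref{eq-orth} and \eqref{eq-rows}. For $\lambda=2\mu$, let $v'_\mu$ be the
claimed value. Each of $C=C^0,C^-$ satisfies
$C_{2\mu}(x;q,t)=C_\mu(x;q^2,t)\,C_\mu(qx;q^2,t)$, so \eqref{eq-norm} and
\eqref{eq-rows} give
\[
\langle P_{2\mu},\Psi\rangle=\langle1,1\rangle\,v'_\mu\,
\frac{C^0_\mu(qt^N;q^2,t)}{C^0_\mu(q^2t^{N-1};q^2,t)}.
\]
When $\mu$ is replaced by $\mu+m^N$, the factor $v'_\mu$ is unchanged by
\eqref{eq-column}, and the last fraction tends to
$\prod_{i=1}^N(qt^i;q^2)/(q^2t^{i-1};q^2)\ne0$. We conclude from
\eqref{eq-limit-o} as in Corollary \ref{cor-values}.
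\end{proof}

\begin{rem}
For $N\ge1$, Weyl's integration formula turns $\omega(g)\,dg$ on each
component of $O(N)$ into a multiple of a Koornwinder density. Its parameters
are $1,-1,\sqrt t,-\sqrt t$, except that $\epsilon=\pm1$ is replaced by
$\epsilon t$ when $\epsilon$ is an eigenvalue of every element of the
component. The case $\lambda=1^N$, where $P_\lambda=\det$, shows that each
component has mass $Z'/2$. Theorem \ref{thm-o} therefore gives both
identities of \cite[Corollary 3.3]{RV}.
\end{rem}

\end{document}
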